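\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand\BB{\mathbb B}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Fcal{\mathcal F}
\newcommand\Mcal{\mathcal M}
\newcommand\PU{\operatorname{PU}}
\newcommand\disc{\operatorname{disc}}
\newcommand\res{\operatorname{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Exceptional ball quotients as moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couwenberg, Heckman and Looijenga attached ball quotients to the exceptional complex reflection groups. We prove that in dimension at least three these are moduli spaces of explicit curves or surfaces, uniformized by a period map. For Deraux's nonarithmetic lattice in $\PU(3,1)$ the surfaces are cyclic covers of the plane of degree $12$.
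\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Dunkl system} is a system of differential equations with logarithmic poles along the mirrors of a finite complex reflection group $W$. Couwenberg, Heckman and Looijenga \cite{chl} found that for certain parameters its monodromy group is a lattice acting on a complex ball. For the symmetric groups, the imprimitive groups and $G_{25}$, $G_{26}$, $G_{32}$ the solutions are Lauricella functions, so that one is in the setting of Deligne and Mostow \cite{dm} and the ball quotient parametrizes cyclic covers of a line. For the other groups the construction involves no family of varieties. Dolgachev \cite{dolg} pointed out that an algebro-geometric interpretation of the new lattices was missing. The problem gained in interest when Deraux \cite{deraux} discovered that one of them, attached to $G_{29}$, is a nonarithmetic lattice in $\PU(3,1)$ incommensurable with the Deligne--Mostow lattices.

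We solve this problem for all the quotients of dimension at least three. Here is the answer for Deraux's lattice. Consider the surfaces
\[
y^{12}=x\,u^3\big(x^2-2B(u)x+u(u+a)^4\big)^8,\qquad \deg B\le 2 .
\]
Up to scaling they depend on three parameters. The form $dx\wedge du/y$ is holomorphic on a smooth projective model, its cohomology class moves in a Hodge structure with Hodge numbers $(1,3,0)$, and the period map embeds the parameter space as a Zariski open subset of Deraux's ball quotient. The other cases are similar: the two-dimensional integral is always attached to a polynomial $x^2-2B(u)x+C(u)$ in which $C$ has prescribed multiple zeroes.

The group $W$ plays no part in the definition of these families, and it must be recovered from them. This gives a result about finite groups that may be useful in its own right. For instance, the orbit space of the Mitchell group $G_{34}$ is the space of pairs $(A,B)$ with $A$ a monic quadratic and $\deg B\le 3$, and its discriminant is
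\[
\disc(B^2-uA^3)/\res(A,B)^3 .
\]

For the Weyl groups such descriptions belong to the classical theory of simple singularities, and the idea of recovering the group from a period map of degree one goes back to Looijenga \cite{looij}. Singularity theory also accounts for $H_3$ and $H_4$ (Shcherbak \cite{shch}) and for $G_{31}$ (Goryunov \cite{gor}), and Sekiguchi \cite{sek} has related the discriminant of $G_{34}$ to the singularity $E_7$. Kato, Mano and Sekiguchi \cite{kms} attach an Okubo system to every well generated reflection group. This leads to Euler integrals, but their integrands are defined by inverting the orbit map of $W$. For some parameters our surfaces give way to curves, and the quotient comes from a hyperball in a Deligne--Mostow ball. There we use an argument of Heckman and Looijenga \cite[\S 8]{hl}, developed further by Doran \cite{doran}: a differential pulled back from a fixed curve imposes a linear relation on the periods.

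Our method also covers $H_3$. We do not treat $G_{24}$ and $G_{27}$, whose quotients are surfaces that were already found in \cite{bhh}.

Section \ref{dunkl} recalls what we need from \cite{chl}. The parameter spaces are introduced in Section \ref{spaces}, and in Section \ref{periods} we study periods on them by one-variable methods. The surfaces enter in Section \ref{group}, where their Hodge theory produces the reflection group (Theorem \ref{orbit}). The main result is Theorem \ref{main}.

\section{Dunkl systems}\label{dunkl}

Let $W$ be a finite irreducible group generated by unitary reflections of order two in a space $V$ of dimension $n$. For a mirror $H$, let $\alpha_H$ be a linear equation and $\pi_H$ the orthogonal projection onto $H^\perp$. We write $V^\circ$ for the complement of the mirrors. Given a $W$-invariant function $H\mapsto\theta_H\in[0,\frac12)$, the Dunkl system is
\begin{equation}\label{system}
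\partial_\xi\partial_{\xi'}I+\sum_H 2\theta_H\,
\frac{\alpha_H(\xi)}{\alpha_H}\,\partial_{\pi_H\xi'}I=0,
\qquad \xi,\xi'\in V .
\end{equation}
Put $\delta=1-\frac2n\sum_H\theta_H$. If $\delta\ne0$, the local solutions that are homogeneous of degree $\delta$ form a space $E$ of dimension $n$. Evaluation defines a multivalued \emph{developing map} from $W\backslash V^\circ$ to $E^*$.

We call $\theta$ a \emph{lattice parameter} if it occurs among the hyperbolic cases in the tables of \cite{chl}. Then $\delta<0$ and $\theta_H=\frac12-\frac1{p_H}$ for integers $p_H\ge2$.

\begin{theorem}[Couwenberg--Heckman--Looijenga \cite{chl}]\label{CHL}
For a lattice parameter, the monodromy of $W\backslash V^\circ$ preserves a Hermitian form of signature $(1,n-1)$ on $E^*$ that is positive on the image of the developing map. It acts on the ball $\BB$ of positive lines through a lattice $\Gamma$, and the developing map identifies $W\backslash\PP(V^\circ)$ with a Zariski open subset of $\Gamma\backslash\BB$.
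\end{theorem}

A lattice is Zariski dense, so in this situation the monodromy is irreducible on $E$. Deraux's lattice is the case $W=G_{29}$, $p=3$.

\section{Nine spaces of polynomials}\label{spaces}

Each row of the table below defines polynomials $B(u)$ and $C(u)$. Their undetermined coefficients are the coordinates of an affine space $S$. A subscript is the weight of a coordinate, and $u$ has weight $w$. Then $B$ is homogeneous of weight $h$ and $C$ of weight $2h$. Until Theorem \ref{orbit}, the first column is only a label.
\[
\begin{array}{|c|l|l|c|c|}
\hline
W & B & C & w & h\\
\hline\hline
H_3 & b_2u^2+b_6u+b_{10} & u^5 &4&10\\
F_4 & b_2u+b_6 & u^3+a_8u+a_{12} &4&6\\
G_{29} & b_4u^2+b_{12}u+b_{20} & u(u+a_8)^4 &8&20\\
H_4 & u^3+b_{20}u+b_{30} & (a_2u+a_{12})^5 &10&30\\
G_{33} & u^3+b_6u^2+b_{12}u+b_{18} & u(a_4u+a_{10})^3 &6&18\\
G_{34} & b_6u^3+b_{18}u^2+b_{30}u+b_{42} & u(u^2+a_{12}u+a_{24})^3 &12&42\\
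E_6 & u^4+b_6u^2+b_9u+b_{12} & (a_2u^2+a_5u+a_8)^3 &3&12\\
E_7 & b_2u^4+b_6u^3+b_{10}u^2+b_{14}u+b_{18} & (u^3+a_8u+a_{12})^3 &4&18\\
E_8 & u^5+b_{12}u^3+b_{18}u^2+b_{24}u+b_{30} & (a_2u^3+a_8u^2+a_{14}u+a_{20})^3 &6&30\\
\hline
\end{array}
\]
We write $C=A^mG$, where $m\in\{3,4,5\}$ is the displayed exponent. So $G=u$ for $G_{29},G_{33},G_{34}$, and $G=1$ in the rows $H$ and $E$. For $F_4$ we put $A=1$ and $G=C$. Let
\[
\Delta=B^2-C,\qquad d=\deg\Delta=2h/w,\qquad g=\deg G .
\]
The leading coefficient of $\Delta$ is $\pm1$: it comes from whichever of $B$ and $C$ is monic. Put $h'=h$ for $F_4$ and $h'=0$ otherwise. If $d_1,\dots,d_n$ are the weights of $S$, then inspection shows that
\begin{equation}\label{numerics}
n=d+g-2,\qquad d_i\ge2,\qquad \sum_i d_i=n+\tfrac12n(h+h').
\end{equation}

Let $S^\circ\subset S$ be the set where $\Delta G$ has simple zeroes. On $S^\circ$ the polynomials $B$ and $C$ are coprime. Our moduli space is
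\[
\Mcal=S^\circ/\CC^\times .
\]
It classifies the corresponding plane curves
\[
f(x,u):=x^2-2B(u)x+C(u)=0
\]
up to scaling of $x$ and affine substitutions in $u$. (The translations of $u$ have been used up in the table.)

Let $D=0$ be the reduced equation of the closure of the locus where $\Delta$ has a multiple zero at which $C\ne0$. Put $D'=\disc G$ for $F_4$ and $D'=1$ otherwise, so that $D'$ has weight $nh'$. Let $R\subset S$ be the hypersurface where $B$ and $C$ have a common zero. Then $S-S^\circ=R\cup\{DD'=0\}$.

\begin{lemma}\label{boundary}
The polynomial $D$ is irreducible of weight at most $nh$. At a general point of any component of $S-S^\circ$, the polynomial $\Delta G$ has just one multiple zero. For $D=0$ (resp.\ $D'=0$) it is a double zero of $\Delta$ (resp.\ $G$) at which $B\ne0$, and it is unfolded transversally. For $R$ it is a simple zero of both $B$ and $AG$.
\end{lemma}

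\begin{proof}
In every row the affine part $\ell(u)$ of $B$ is arbitrary. Write $B=B_0+\ell$ and fix $B_0$ and $C\ne0$. The zeroes of $\Delta$ are the intersections of the line $v=\ell(u)$ with the curve $(v+B_0(u))^2=C(u)$. This curve contains no line, since $\Delta\ne0$. So it has finitely many inflectional tangents and bitangents, and finitely many tangents through a given point. Since $C=0$ has codimension at least two in $S$, this gives the description of the general points. For $D$, transversality is seen by varying the constant term of $\ell$; for $D'$ it is clear. As the general $C$ is not a square, the tangent lines form an irreducible family, and so $D$ is irreducible.

Near a general point of $\res(A,B)=0$, let $\epsilon$ be the difference of the two nearby zeroes of $A$ and $B$. Then $\Delta$ has two zeroes at a distance of order $\epsilon^{m/2}$. Hence $D\cdot\res(A,B)^m$ divides $\disc\Delta$. The latter has weight $2h(d-1)$. Whether $B$ or $C$ is monic, $\res(A,B)^m$ has weight $h(d-g)$. The difference is $nh$.
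\end{proof}

\section{Periods of hypergeometric forms}\label{periods}

\subsection{A local system of differentials}
Let $\theta\in[0,\frac12)$. For $F_4$ we take a second parameter $\theta'\in[0,\frac12)$, and in the other rows we put $\theta'=1/m$. The \emph{base parameter} is $\theta=0$, with also $\theta'=0$ for $F_4$. We abbreviate
\[
\chi=\tfrac12-\theta-\theta',\qquad 2e=\tfrac12+\theta-\theta'\in(0,1),\qquad z=C/B^2 .
\]
The equation of ${}_2F_1(e,e+\frac12;1-\theta';z)$ has exponents $\{0,\theta'\}$ at $0$, $\{0,-\theta\}$ at $1$ and $\{e,e+\frac12\}$ at $\infty$. It is irreducible if and only if $\chi\ne0$. As $F$ runs over its solutions, the differentials
\begin{equation}\label{forms}
G^{-\theta'}B^{-2e}F(z)\,du
\end{equation}
make up a local system $\Fcal$ of rank two on an open part of the $u$-line. They are homogeneous in $(u,s)\in\CC\times S$ of weight
\begin{equation}\label{delta}
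\delta:=w-2eh-wg\theta'=1-h\theta-h'\theta',
\end{equation}
where the second equality is read off from the table.

Where $B=0\neq C$, a basis of $\Fcal$ is given by $du$ and $B\,du$, each multiplied by a holomorphic unit. Where $A=0\ne BG$, the same holds with $du$ and $A\,du$, because $\theta'=1/m$. So away from the zero set $\Sigma$ of $\Delta G$, the forms \eqref{forms} are holomorphic in $(u,s)$ and have no common zero.

Let $s\in S^\circ$ and $r\in\Sigma$, and put $t=u-r$. Let $\vartheta$ be $\theta$ or $\theta'$ according as $r$ is a zero of $\Delta$ or of $G$. Then $\Fcal$ has near $r$ a basis of the shape
\begin{equation}\label{shape}
(t^{-\vartheta}a,\ b)\,du\quad\text{if }\vartheta>0,\qquad
(a,\ a\log t+b)\,du\quad\text{if }\vartheta=0,
\end{equation}
with $a,b$ holomorphic and $a$ a unit. We denote its first member by $\omega_r$. It is obtained by taking for $F$ the function
\begin{equation}\label{explicit}
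(1-z)^{-\theta}\,{}_2F_1\big(\tfrac{\chi+1}2,\tfrac\chi2;1-\theta;1-z\big),
\quad\text{resp.}\quad {}_2F_1(e,e+\tfrac12;1-\theta';z).
\end{equation}
So it depends analytically on the parameters. If $M_r$ is the monodromy around $r$, then $\omega_r$ spans the image of $M_r-1$, and the $M_r$-invariant forms are holomorphic at $r$.

Join a base point $u_0$ by disjoint arcs to the $n+2$ points of $\Sigma$. By a \emph{period} we mean a function germ on $S^\circ$ of the form
\begin{equation}\label{period}
\sum_{r\in\Sigma}c_r\int_{u_0}^r\omega_r,\qquad\text{where }
\sum_r c_r\omega_r=0\text{ near }u_0 .
\end{equation}
The integral of a section $\alpha$ of $\Fcal$ along the loop around $r$ is $\int_{u_0}^r(1-M_r)\alpha$. Hence the periods are exactly the integrals over the classes in $H_1(\CC-\Sigma,\Fcal)$. They form a vector space $P$ of germs that is stable under analytic continuation along loops in $S^\circ$, and they are homogeneous of weight $\delta$.

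When $\chi=0$, both functions \eqref{explicit} equal $(1-z)^{-\theta}$, and every $\omega_r$ is a multiple of
\[
\eta=\Delta^{-\theta}G^{-\theta'}du .
\]

\begin{lemma}\label{extend}
Let $\chi\ne0$. Then the $\omega_r$ span the stalk of $\Fcal$, so that $\dim P\le n$. The periods are holomorphic at a general point of $R$. At a general point of $D=0$, the space $P$ is spanned by holomorphic functions and one \emph{vanishing period}, which is $D^{1/2-\theta}$ times a unit. The same holds for $D'$ with $\theta'$ in place of $\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{boundary} exactly two points $r_1,r_2\in\Sigma$ come together. Take their arcs adjacent, let $\gamma$ be a fixed loop around both, and let $M$ be its monodromy. Integrals along $\gamma$ and along the other arcs are holomorphic in $s$.

For $R$, we compute the eigenvalues of $M$ on $R$ itself. At a common zero of $A$ and $B$ the forms \eqref{forms} have exponents $-2e$ and $\chi$. At a common zero of $G$ and $B$ they have exponents $(\chi-1)/2$ and $\chi/2$. None of these is an integer, so $1-M$ is invertible. Now integration along $\gamma$ defines a linear map from the stalk of $\Fcal$ to the pairs $(c_{r_1},c_{r_2})$, and its composite with $(c_{r_1},c_{r_2})\mapsto c_{r_1}\omega_{r_1}+c_{r_2}\omega_{r_2}$ is $1-M$. So both maps are isomorphisms. Thus $\omega_{r_1},\omega_{r_2}$ span, and the two terms of \eqref{period} in question can be replaced by an integral along $\gamma$.

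For $D=0$ we have $\omega_{r_1}=\omega_{r_2}=(D-t^2)^{-\theta}a\,dt$ in a suitable coordinate $t$, with $a$ a unit. Its integral from $r_1$ to $r_2$ is $D^{1/2-\theta}$ times a unit. The transformation $M$ has eigenvalue $\exp(-4\pi i\theta)\ne1$ or is a nontrivial unipotent. So the image of $1-M$ is spanned by $\omega_{r_1}$, and the two terms are a combination of the vanishing period and an integral along $\gamma$. The case of $D'$ is the same.
\end{proof}

\subsection{The Jacobian}
In this subsection the parameters are close to the base parameter, or equal to it. In particular $\chi>0$ and $0<\delta\le1$.

\begin{proposition}\label{jacobian}
We have $\dim P=n$, the weight of $D$ is $nh$, and the Jacobian determinant of a basis of $P$ is a nonzero constant times $D^{-1/2-\theta}D'^{-1/2-\theta'}$.
\end{proposition}

\begin{proof}
We first show that a tangent vector $v$ at a general point of $S$ that kills all periods is zero. Write a basis of $\Fcal$ as $\phi\,du$, with $\phi=(\phi_1,\phi_2)$. The form $\partial_v\phi\,du$ has zero integral over every twisted cycle. It therefore has a primitive $\Psi=(\Psi_1,\Psi_2)$ with the same monodromy as $\phi$. Termwise integration shows that near a point of $\Sigma$, $\Psi$ again has the shape \eqref{shape}, except that $a$ need not be a unit. Hence
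\[
Q=\Delta^{\theta}G^{\theta'}\det(\phi,\Psi)
\]
is an entire function of $u$.

The vector $\phi$ is holomorphic and nonzero at $(u,s)=(1,0)$. By homogeneity, $\|\phi\|$ has exact order $|u|^{\delta/w-1}$ as $u\to\infty$ in a sector, and $\partial_v\phi=O(|u|^{(\delta-2)/w-1})$ since all $d_i\ge2$. So $\Psi$ is bounded there and $Q=O(|u|^{\delta/w-1+d\theta+g\theta'})$. At the base parameter this exponent is $1/w-1+g\theta'\le-\frac12$. Therefore $Q=0$.

It follows that $\Psi=\xi\phi$ for a single valued function $\xi$. This function is entire, because $\phi$ has no zeroes and $a$ in \eqref{shape} is a unit. It is $O(|u|^{1-\delta/w})$, hence constant. So $\partial_v\phi=\xi\,\partial_u\phi$. Since $\phi_2/\phi_1$ is a nonconstant function of $z$ alone, we get $\partial_vz=\xi\,\partial_uz$. Thus all zeroes of $B$ and $C$ move with the same velocity $-\xi$. In each row either $G=u$ or the zeroes of the monic polynomial have sum zero, and so $\xi=0$. Then $\partial_vz=0$, and as one of $B$, $C$ is monic, $v=0$.

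So $\dim P=n$ and the Jacobian $J$ is not identically zero. By Lemma \ref{extend}, the product $JD^{1/2+\theta}D'^{1/2+\theta'}$ is locally single valued and holomorphic off a subset of codimension two of $S$. It is therefore entire. By \eqref{numerics} and \eqref{delta} it is homogeneous of weight $(\frac12+\theta)(\operatorname{wt}D-nh)$, which is $\le0$ by Lemma \ref{boundary}. Hence it is constant and $\operatorname{wt}D=nh$.
\end{proof}

\section{The reflection group}\label{group}

\subsection{Cyclic covers of the plane}\label{covers}
Suppose that the parameters are rational and that $\chi\ne0$. Let $N$ be the least common denominator of $\chi$ and $\frac12+\theta$; then $N\theta'$ is an integer too. For $s\in S^\circ$, let $Z_s$ be a smooth projective model of the surface
\begin{equation}\label{surface}
y^N=x^{N\chi}\,G(u)^{N\theta'}f(x,u)^{N(1/2+\theta)}
\end{equation}
on which $\mu_N$ acts and on which $u$ defines a morphism $\pi:Z_s\to\PP^1$. Over a Zariski open set of parameters $s$ these models can be chosen to form a smooth projective family. We put
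\[
\omega=dx\wedge du/y .
\]
On a fiber of $\pi$, the form $dx/y$ has exponents $-\chi$, $-\frac12-\theta$, $-\frac12-\theta$, $2e-1$ at the four branch points. They are nonintegral and $>-1$. So this form is holomorphic and its eigenspace in the cohomology of the fiber has dimension two. Substituting $x=B\xi$ turns its periods into
\[
G^{-\theta'}B^{-2e}\int\xi^{-\chi}(\xi^2-2\xi+z)^{-1/2-\theta}d\xi .
\]
The integral is an Euler integral for our hypergeometric equation, as one sees by expanding in powers of $z$. Thus integration over the fibers identifies $\Fcal$ with the eigensystem of their first homology for a faithful character of $\mu_N$.

We record a standard consequence. The quotient of $H_1(\CC-\Sigma,\Fcal)$ by the small loops with invariant coefficient around the points of $\Sigma\cup\{\infty\}$ is the parabolic cohomology group $H^1(\PP^1,j_*\Fcal)$, where $j$ is the inclusion. Its dimension is at most $n$, by Lemma \ref{extend}. By the local invariant cycle theorem it is an eigenspace of $H^1(\PP^1,R^1\pi_*\CC)$, and by the Leray spectral sequence it is a subquotient of the corresponding eigenspace of $H^2(Z_s,\CC)$.

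\begin{lemma}\label{finite}
For the base parameter, the monodromy group of $P$ is finite.
\end{lemma}

\begin{proof}
The period of a loop around $\infty$ with invariant coefficient is an entire function on $S$ of weight $\delta=1$, hence zero. So $P$ is a quotient of $H^1(\PP^1,j_*\Fcal)$. We claim that no faithful character of $\mu_N$ occurs in $H^{2,0}(Z_s)$. Granting this, the sum of the faithful eigenspaces in $H^2(Z_s)$ is defined over $\mathbb Q$, is of type $(1,1)$, and is orthogonal to an invariant ample class. By the Hodge index theorem it is spanned by a definite lattice, and the lemma follows.

Here $N=\operatorname{lcm}(2,m)$, with $N=2$ for $F_4$. A form with faithful character is a rational function $\rho$ times
\[
x^{\tau-1/2}f^{-1/2}G^{-\tau}\,dx\wedge du,
\]
where $|\tau|<\frac12$ and $\tau\equiv k\theta'\pmod 1$ for some $k$ prime to $N$. Notice that $|\tau|\ge\theta'$, with equality when $G\ne1$. Suppose that the form is holomorphic, hence square integrable. Restriction to a general fiber shows that $\rho$ depends only on $u$. If $\tau<0$, the substitution $x\mapsto C/x$ turns the form into a rational function of $u$ times $x^{|\tau|-1/2}f^{-1/2}dx\wedge du$. So in either case we have a square integrable form
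\[
\rho(u)\,x^{|\tau|-1/2}f^{-1/2}G^{-\max(\tau,0)}\,dx\wedge du .
\]
Integrability along the lines $u=\text{constant}$ forces $\rho$ to be a polynomial. Give $x$ and $u$ the weights $h$ and $w$. If $\rho\neq0$, the leading part of the form at infinity has weight at least
\[
w+h(|\tau|-\tfrac12)-wg\max(\tau,0)\ \ge\ w+h(\theta'-\tfrac12)-wg\theta'=1 .
\]
But integrability at infinity requires this weight to be negative. So $\rho=0$.
\end{proof}

\subsection{The orbit space}

\begin{theorem}\label{orbit}
Let $W$ be the reflection group that labels a row of the table, acting on $V$. There is a graded isomorphism $S\cong W\backslash V$ under which $DD'=0$ is the image of the mirrors. Up to a constant, $D=\disc(B^2-C)/\res(A,B)^m$, where the denominator is omitted for $F_4$.
\end{theorem}

\begin{proof}
The formula for $D$ follows from the proof of Lemma \ref{boundary}, since $D$ has weight $nh$.

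Take the base parameter, put $V=P^*$ and let $W'$ be the monodromy group, which is finite. By Lemma \ref{extend} the monodromy factors through the fundamental group of the complement of $DD'=0$. That group is generated by meridians, and these act as reflections of order two. Let $\tilde S\to S$ be the corresponding finite normal $W'$-cover. The periods have weight one, so the $\CC^\times$-action lifts to $\tilde S$. They are holomorphic on $\tilde S$ in codimension one, and hence define a homogeneous morphism $\tilde S\to V$.

At a general point over $DD'=0$ the function $\sqrt{DD'}$ is part of a coordinate system. So Proposition \ref{jacobian} says that $\tilde S\to V$ is \'etale in codimension one. A morphism from a normal variety to a smooth one with this property is \'etale everywhere (purity of ramification, \cite[Tag 0EA4]{stacks}). Both coordinate rings are positively graded domains, and the map is an isomorphism on their completions at the vertex. Hence $\tilde S\cong V$ and $S\cong W'\backslash V$.

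So $W'$ has the degrees $d_1,\dots,d_n$, and its orbits of mirrors correspond to the irreducible factors of $DD'$. When $D'=1$ there is one orbit, and as no degree equals $1$, the group is irreducible. In the row $F_4$ there are two orbits of $12$ mirrors. If $W'$ were reducible, the factor with an invariant of degree two would be a real reflection group of rank at most three with a single orbit of $12$ mirrors, and there is none. By the classification \cite{st}, the only irreducible reflection group with degrees $d_1,\dots,d_n$ is $W$.
\end{proof}

We put $\theta_H=\theta$ for the mirrors over $D=0$ and $\theta_H=\theta'$ for those over $D'=0$. There are $\frac12nh$ and $\frac12nh'$ of them, so our two definitions of $\delta$ agree.

\begin{corollary}\label{solutions}
If $\chi\neq0$, every period, viewed as a germ on $V$, solves the Dunkl system \eqref{system}. The vanishing period does so also when $\chi=0$.
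\end{corollary}

\begin{proof}
First let the parameters be close to the base parameter. By Proposition \ref{jacobian} a basis of $P$ is a local coordinate system at every point of $V^\circ$. Let $\nabla$ be the flat connection for which these coordinates are affine. It is invariant under scalar multiplication.

At a general point of a mirror $H$, Lemma \ref{extend} gives a basis $(y_1,\dots,y_{n-1},t^{1-2\theta_H})$ of $P$. Here the $y_i$ are holomorphic and invariant under the reflection, and $t$ is $\alpha_H$ times an invariant unit. The Jacobian of this basis on $V$ has order exactly $-2\theta_H$ along $H$, so $(y,t)$ is a coordinate system. In these coordinates the connection form is $-2\theta_H\,\frac{dt}t\otimes dt\otimes\partial_t$, and $dt\otimes\partial_t=\pi_H$ along $H$. Therefore, with $\nabla^0$ the standard connection of $V$, the tensor
\[
\nabla-\nabla^0+\sum_H2\theta_H\frac{d\alpha_H}{\alpha_H}\otimes\pi_H
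\]
is holomorphic on $V$. Its coefficients are homogeneous of degree $-1$, so it vanishes. The equation $\nabla dI=0$ is then \eqref{system}.

For arbitrary parameters with $\chi\ne0$, the $\omega_r$ span a plane. The relations among them are thus generated by the three-term relations whose coefficients are $2\times2$ determinants. By \eqref{explicit} the corresponding periods are analytic in the parameters over their whole range, and so is the vanishing period. Hence they satisfy \eqref{system} throughout.
\end{proof}

\section{The moduli interpretation}\label{moduli}

Let now $\theta$ be a lattice parameter for a group of the table. If $\chi\ne0$ we have the surfaces $Z_s$ with their form $\omega$. If $\chi=0$ we let $Z_s$ be the smooth projective \emph{curve}
\begin{equation}\label{curve}
y^N=\Delta^{N\theta}G^{N\theta'},
\end{equation}
where $N$ is the least positive integer for which the right side is a polynomial, and we put $\omega=du/y=\eta$.

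There remains $G_{31}$, with $n=4$ and lattice parameters $p=3,5$. For it we use the same equations with $\theta'=\frac13$, restricted to the following part $S$ of the row $E_8$:
\[
B=u^5+b_{12}u^3+b_{24}u,\qquad C=(a_8u^2+a_{20})^3 .
\]
We define $S^\circ$ and $\Mcal$ as before; $S^\circ$ contains the point with $\Delta=u^{10}-1$.

\begin{theorem}\label{main}
Let $W$ be $H_3$ or an exceptional reflection group of rank $n\ge4$ other than $G_{32}$, and let $\Gamma$ be the lattice attached to a lattice parameter for $W$. Then $\omega$ is a holomorphic form on $Z_s$. As $s$ varies, its class spans a flat subspace $T$ of the middle cohomology, of dimension $n$, on which the Hermitian intersection form has signature $(1,n-1)$. The projective monodromy group of $T$ is $\Gamma$, and the period map
\[
\Mcal\longrightarrow\Gamma\backslash\BB,\qquad s\longmapsto[\omega],
\]
is an isomorphism onto a Zariski open subset. For $W\ne G_{31}$, the form $\omega$ spans the holomorphic forms in its $\mu_N$-eigenspace.
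\end{theorem}

\begin{proof}
We show that $\omega$ is holomorphic and that its integrals over the cycles of $Z_s$ span the solution space $E$.

\emph{The case $\chi\ne0$.} By Riemann's bilinear relations, the integral of $|\omega|^2$ along the fiber over $u$ is a locally constant Hermitian form in $\phi(u)$, where $\phi\,du$ is a basis of $\Fcal$. It is integrable near $\Sigma$ by \eqref{shape}. It is integrable near $\infty$ because $\phi=O(|u|^{\delta/w-1})$ and $\delta<0$. So $\omega$ is square integrable, hence holomorphic.

It follows that $\omega$ vanishes on algebraic cycles. Every transcendental rational homology class can be represented in any nonempty Zariski open subset of $Z_s$, for instance in the one where $xf\Delta C\ne0$. That subset is fibered in affine curves over an affine curve. Integrating along the fibers as in \ref{covers}, we find that the integrals of $\omega$ span $P$. Now $P\ne0$, and $P\subset E$ by Corollary \ref{solutions}. Since $E$ is irreducible, $P=E$.

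\emph{The case $\chi=0$.} The form $\eta$ is holomorphic on the curve $Z_s$ because $\theta,\theta'<1$ and $\delta<0$. By \eqref{period} its integrals span $P$. It has $n+2$ finite branch points, so its eigenspace in $H^1(Z_s,\CC)$ has dimension at most $n+1$. As in \cite[\S8]{hl} we find a linear relation. Since $\theta+\theta'=\frac12$,
\[
\eta^*:=z^{\theta'-1}(1-z)^{\theta-1}dz=\frac{Ay}{B}\,d\log\frac{C}{\Delta}
\]
is a nonzero rational differential on $Z_s$ whose character is inverse to that of $\eta$. The first expression shows that its primitive is locally bounded, so it is holomorphic. It also shows that its integrals over cycles are locally independent of $s$. So the relation $\int_{Z_s}\eta\wedge\eta^*=0$ confines $[\eta]$ to a flat hyperplane of its eigenspace, and $\dim P\le n$. On the other hand $P$ contains the vanishing period, which is a nonzero element of $E$ by Corollary \ref{solutions}. By irreducibility $P\supset E$, and so $P=E$.

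\emph{The group $G_{31}$.} Let $\sigma$ be a regular element of order four of the Weyl group of type $E_8$; it satisfies $\sigma^2=-1$. Its centralizer acts on the $i$-eigenspace $V'$ as $G_{31}$. The orbit space is the subspace of the orbit space of $E_8$ on which the invariants of degree not divisible by four vanish, which is our $S$. The $60$ mirrors of $G_{31}$ are the traces of the $120$ mirrors of $E_8$ (see \cite{springer}, \cite{dl}). Each is the trace of an orthogonal pair $H,\sigma H$, and $\pi_H+\pi_{\sigma H}$ restricts on $V'$ to the orthogonal projection with that trace as kernel. So solutions of \eqref{system} for $E_8$ restrict to solutions for $G_{31}$.

The integrals of $\omega$ are such restrictions. For $p=3$ this is the case $\chi=0$ for $E_8$. For $p=5$ it follows from the case $\chi\ne0$, where holomorphy and the inclusion $P\subset E$ only used that $\delta<0$. These integrals are not all zero, and so by irreducibility they span the solution space for $G_{31}$.

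In all cases we have now identified $T$ with $E^*$, compatibly with monodromy, in such a way that $s\mapsto[\omega]$ is the developing map. The Hermitian intersection form is invariant and positive on $\omega$. By irreducibility it is a positive multiple of the form in Theorem \ref{CHL}. Since $\Mcal$ is Zariski open in $W\backslash\PP(V^\circ)$, that theorem gives all assertions but the last.

For the last one, recall that the intersection form is positive on holomorphic forms. If $Z_s$ is a curve, the eigenspace is the orthogonal sum of $T$ and the line spanned by $\overline{\eta^*}$, so it has signature $(1,n)$. If $Z_s$ is a surface, consider the classes in the eigenspace that are orthogonal to all components of fibers of $\pi$. They include $T$ and the holomorphic forms. By the Leray spectral sequence they make up the dual of $H^1(\PP^1,j_*\Fcal)$, which has dimension at most $n$. So they make up $T$, whose signature is $(1,n-1)$.
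\end{proof}

In the surface case, with $W\ne G_{31}$, this also shows that $T$ is a Hodge substructure. It is spanned by $[\omega]$ and its first derivatives, so by Griffiths transversality its Hodge numbers are $(1,n-1,0)$.

\begin{example}
For $G_{29}$ and $p=3$ we have $(\theta,\theta',\chi)=(\frac16,\frac14,\frac1{12})$, and \eqref{surface} is the surface of the introduction. For $H_4$ and $p=3$ we get the surfaces
\[
y^{15}=x^2(x^2-2Bx+A^5)^{10}.
\]
\end{example}

\begin{example}
The other lattices attached to $G_{29}$, $H_4$, $G_{33}$ and $G_{34}$ have $\chi=0$. The curves \eqref{curve} are
\begin{align*}
y^4&=u(B^2-uA^4) &&\text{for } G_{29},\ p=4,\\
y^{10}&=(B^2-A^5)^3 &&\text{for } H_4,\ p=5,\\
y^6&=u^2(B^2-uA^3) &&\text{for } G_{33}\text{ and }G_{34},\ p=3 .
\end{align*}
In each case $\BB$ is the hyperball perpendicular to $\overline{\eta^*}$ in a Deligne--Mostow ball. The weights, with exponents denoting multiplicity, are $\frac14(1^6,2)$, $\frac1{10}(3^6,2)$, $\frac16(1^6,2,4)$ and $\frac16(1^7,2,3)$ respectively.
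\end{example}

\end{document}
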